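\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{result}[intro]{Result}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Definition}[intro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Vol}{\mathrm{shRVol}}

\begin{document}

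\title{Matroids of minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Eur's conjecture that, among simple matroids of given rank and size, the shifted rank volume is uniquely minimized by the direct sum of a line and a free matroid. We also give (1) a cancellation-free combinatorial interpretation of this volume, (2) its unique minimizer among connected simple matroids, and (3) a sharp Noether-type inequality for log canonical volumes of matroids, with all cases of equality.
\end{abstract}

\maketitle

\section{Introduction}

The volume of a divisor is a basic measure of the complexity of a projective variety, and varieties of small volume tend to be very special. Chow rings make it possible to speak of volumes for arbitrary matroids. If $\sM$ is a loopless matroid of rank $r$ on $n$ elements, then its Chow ring has a generator $D_F$ for each nonempty proper flat $F$, and Eur \cite{Eur} introduced the \emph{shifted rank volume}
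\begin{equation}\label{eq:shrvol}
\Vol(\sM)=\deg_\sM\bigg(\Big(\sum_F\rk(F)D_F\Big)^{r-1}\bigg).
\end{equation}
This invariant is not determined by the Tutte polynomial. Eur showed that, among realizable matroids, it attains its largest value $n^{r-1}$ exactly at the uniform matroid.

Two questions about \eqref{eq:shrvol} were left open. Eur conjectured which simple matroid has the smallest volume, and he remarked that he knew of no nice combinatorial meaning for the invariant. Expanding \eqref{eq:shrvol} is of little help with either question, because self-intersections of the generators contribute with alternating signs. \emph{We show that the shifted rank volume counts certain ways of building a flag of flats, and we determine the matroids of minimal volume, both among simple matroids and among connected simple matroids.} No realizability hypothesis is needed.

\subsection{Summary of results}

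Write $d=r-1$, and let $\alpha\in A^1(\sM)$ be the hyperplane class (Subsection~\ref{sec:basics} recalls the definitions). We study $\Vol(\sM)$ through the following numbers.

\begin{Definition}[Definition~\ref{def:kappa}]
The \emph{log canonical class} of $\sM$ is $\kappa=\sum_F\rk(F)D_F-r\alpha$. For $0\le k\le d$, set $v_k(\sM)=\deg_\sM(\kappa^k\alpha^{d-k})$.
\end{Definition}

The binomial theorem gives
\begin{equation}\label{eq:expand}
\Vol(\sM)=\sum_{k=0}^d\binom dk r^{d-k}v_k(\sM).
\end{equation}
Our first result interprets every term of this sum. An \emph{insertion sequence} builds a complete flag of flats one flat at a time, using two kinds of steps, called \emph{exchanges} and \emph{caps} (Definition~\ref{def:insertion}).

\begin{result}[Theorem~\ref{thm:count}]\label{res:count}
The number of insertion sequences of $\sM$ with exactly $k$ exchanges is $\binom dk v_k(\sM)$. Hence $\Vol(\sM)$ counts the insertion sequences in which each cap has been given one of $r$ colors.
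\end{result}

The first three terms of \eqref{eq:expand} can be computed by hand, and this leads to a short proof of Eur's conjecture.

\begin{result}[Theorem~\ref{thm:simple}]\label{res:simple}
If $\sM$ is a simple matroid of rank $r\ge2$ on $n$ elements, then
\[
\Vol(\sM)\ge r^{r-2}\big((n-r+1)(r-1)+1\big),
\]
with equality if and only if $\sM\cong\sU_{r-2,r-2}\oplus\sU_{2,n-r+2}$.
\end{result}

For $r\ge3$ this minimizer is disconnected, and its numbers $v_k$ vanish for $k\ge2$. For a connected matroid every $v_k$ is positive, and most of our work goes into finding the best lower bound for each of them. For $r\ge3$ and $n\ge r+2$, let $\sL_{r,n}$ denote the parallel connection of the line $\sU_{2,n-r+1}$ and the circuit $\sU_{r-1,r}$.

\begin{result}[Theorem~\ref{thm:noether}]\label{res:noether}
If $\sM$ is a connected simple matroid of rank $r\ge2$ on $n$ elements, then
\[
v_k(\sM)\ge k(n-r-1)+1\quad\text{for }k<d,\qquad\text{and}\qquad v_d(\sM)\ge d(n-r-1).
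\]
The matroid $\sL_{r,n}$ attains all of these bounds. The only other matroids attaining the last one are the two obtained from three triangles by parallel connections.
\end{result}

In geometric terms, the complement of an irreducible essential arrangement of $n$ hyperplanes in $\P^d$ has log canonical volume at least $d(n-d-2)$. Result~\ref{res:noether} also solves the connected version of Eur's problem.

\begin{result}[Corollary~\ref{cor:connected}]\label{res:connected}
If $\sM$ is a connected simple matroid of rank $r\ge3$ on $n\ge r+2$ elements, then
\[
\Vol(\sM)\ge(r+1)^{r-1}+(r-1)(n-r-1)(r+1)^{r-2}-1,
\]
with equality if and only if $\sM\cong\sL_{r,n}$.
\end{result}

\subsection{Related work}

The closest earlier work is \cite{Eur}, which contains a signed formula for the degree of every monomial in the $D_F$ and proves that $\Vol$ is valuative. Our intersection-theoretic tools are known. We use the degree map of Adiprasito, Huh, and Katz \cite{AHK}, the formula of Backman, Eur, and Simpson for products of simplicial classes \cite{BES}, and the self-intersection, factorization, and pullback formulas in the form given by Dastidar and Ross \cite{DR}. The nonnegativity of products of nef classes also follows from \cite{AHK}. The device behind Result~\ref{res:count}, moving a divisor off a stratum by subtracting a modular function, comes from Edmonds's greedy algorithm \cite{Edm} and is familiar from the pyramid recursion for volumes of polytopes.

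Our extremal results have classical counterparts for Whitney numbers. Dowling and Wilson \cite{DW} showed that these are minimized by the matroid of Result~\ref{res:simple}, and Brylawski \cite{Bry} treated the connected case. Lower bounds for volumes in terms of Euler characteristics follow from the vanishing theorems of Eur, Fink, and Larson \cite{EFL}. Together with Brylawski's estimates, they suggest a second approach to the last inequality of Result~\ref{res:noether}. We argue instead by a direct induction, which treats all the $v_k$ at once and identifies the cases of equality.

\subsection{Outline of the paper}

Section~\ref{sec:geometry} explains what $\kappa$ and the numbers $v_k$ mean for hyperplane arrangements. It serves as motivation, and no proof depends on it. In Section~\ref{sec:matroids}, we collect the positivity statements that we need and then prove Results~\ref{res:count}--\ref{res:connected} in order.

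\section{Arrangements and log canonical classes}\label{sec:geometry}

Let $\sM$ be the matroid of an essential arrangement of $n$ distinct hyperplanes in $\P^d$. The wonderful model $W$ of De Concini and Procesi \cite{DP} is obtained by blowing up the nonempty intersections of hyperplanes in order of increasing dimension. The arrangement complement is an open subset of $W$ whose boundary $\partial=\sum_FD_F$ has normal crossings. The center indexed by $F$ has codimension $\rk(F)$, so
\[
K_W=-r\alpha+\sum_F(\rk(F)-1)D_F\qquad\text{and}\qquad\kappa=K_W+\partial.
\]
Thus $v_d(\sM)$ is the log canonical volume of the complement. When $\sM$ is connected, it is the degree of Kapranov's visible contour \cite{Kap,HKT}.

\begin{example}
For hyperplanes in general position, $\kappa=(n-r)\alpha$. Therefore $v_k=(n-r)^k$, and \eqref{eq:expand} gives $\Vol=n^{r-1}$.
\end{example}

\begin{example}
The complement of an arrangement realizing $\sL_{r,n}$ is a product. One factor is $\P^1$ with $n-r+1$ points removed, and the other is $\P^{d-1}$ with $d+1$ general hyperplanes removed. The log canonical class of this pair is $\mathcal O(n-r-1,1)$ on $\P^1\times\P^{d-1}$, which has volume $d(n-r-1)$.
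\end{example}

\begin{example}
For the cycle matroid of the complete graph on $m-1$ vertices, the complement is $\mathcal M_{0,m}$, and $\kappa$ and $\alpha$ are pulled back from the classes $\kappa_1$ and $\psi_m$ on $\M_{0,m}$. In this case, Result~\ref{res:count} interprets the numbers $\int_{\M_{0,m}}\kappa_1^k\psi_m^{m-3-k}$.
\end{example}

\section{Log canonical classes of matroids}\label{sec:matroids}

\subsection{Matroid background}\label{sec:basics}

\subsubsection{Conventions}

Throughout, $\sM$ is a loopless matroid of rank $r=d+1$ on a set $E$ of size $n$, and $c=n-r$ is its \emph{corank}. We write $\cL^*$ for the set of nonempty proper flats, and we call a flat of rank two a \emph{line}. A set $Y\subseteq E$ is a \emph{separator} if $\rk(Y)+\rk(E\setminus Y)=r$, and $\sM$ is \emph{connected} if its only separators are $\emptyset$ and $E$. The symbol $[P]$ stands for $1$ if the statement $P$ is true and for $0$ otherwise.

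\subsubsection{Chow rings}

The Chow ring $A^*(\sM)$ of Feichtner and Yuzvinsky \cite{FY} is generated by classes $D_F$ with $F\in\cL^*$. The relations say that $D_FD_G=0$ when $F$ and $G$ are incomparable, and that
\[
\alpha=\sum_{F\ni e}D_F
\]
does not depend on $e\in E$. We allow real coefficients when convenient. For a nonempty subset $S\subseteq E$, set
\[
\alpha_S=\alpha-\sum_{F\supseteq S}D_F,\qquad\text{and let}\qquad\beta=\sum_FD_F-\alpha.
\]
We rely on four known facts.

\begin{enumerate}
\item[(C1)] \cite{FY,AHK} The group $A^k(\sM)$ vanishes for $k>d$. There is an isomorphism $\deg_\sM:A^d(\sM)\to\Z$ that takes the value $1$ on $\alpha^d$, and also on $D_{F_1}\cdots D_{F_d}$ for every complete flag $F_1\subsetneq\dots\subsetneq F_d$ in $\cL^*$.

\item[(C2)] \cite[Section~3.2]{DR} Let $F\in\cL^*$, and put $\psi_F^-=\alpha_F$ and $\psi_F^+=\beta-\sum_{G\subseteq F}D_G$. Then $D_F^2=-D_F(\psi_F^-+\psi_F^+)$. Moreover, there is a linear map
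\[
\varphi_F:A^*(\sM|_F)\otimes A^*(\sM/F)\to A^*(\sM)
\]
that acts on a polynomial in the generators by substituting $D_G$ for $D_G\otimes1$ and $D_{G\cup F}$ for $1\otimes D_G$, and then multiplying by $D_F$. It satisfies $\deg_\sM\circ\,\varphi_F=\deg_{\sM|_F}\otimes\deg_{\sM/F}$ and
\[
\varphi_F(\alpha\otimes1)=D_F\psi_F^-,\qquad\varphi_F(1\otimes\beta)=D_F\psi_F^+,\qquad\varphi_F(1\otimes\alpha)=D_F\alpha.
\]

\item[(C3)] \cite[Section~3.2]{DR} For nonempty $S\subseteq E$, there is a ring homomorphism $\rho_S:A^*(\sM|_S)\to A^*(\sM)$ with $\rho_S(D_G)=\sum_{F\cap S=G}D_F$ and $\rho_S(\alpha)=\alpha_S$.

\item[(C4)] \cite[Theorem~5.2.4]{BES} For nonempty $S_1,\dots,S_d\subseteq E$, the degree of $\alpha_{S_1}\cdots\alpha_{S_d}$ is $1$ if $\rk\big(\bigcup_{i\in I}S_i\big)>|I|$ for every nonempty $I\subseteq\{1,\dots,d\}$, and it is $0$ otherwise.
\end{enumerate}
Fact (C4) is usually stated for flats. The version above follows because $\alpha_S=\alpha_{\cl(S)}$.

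\subsection{Log canonical classes and positivity}

For a function $f:2^E\to\R$ with $f(\emptyset)=0$, define
\[
D(f)=\sum_{F\in\cL^*}f(F)D_F-f(E)\alpha.
\]
If $f$ is \emph{modular}, meaning that $f(S)=\sum_{e\in S}f(\{e\})$, then $D(f)=0$. We call a class \emph{nef} if it equals $D(f)$ for some submodular $f$, and \emph{effective} if it is a nonnegative combination of the $D_F$. We write $A\succeq A'$ when $A-A'$ is effective.

\begin{definition}\label{def:kappa}
The \emph{log canonical class} of $\sM$ is $\kappa=D(\rk)$, and $v_k(\sM)=\deg_\sM(\kappa^k\alpha^{d-k})$ for $0\le k\le d$. For nonempty $S\subseteq E$, let $\kappa_S=D(f)$, where $f(G)=\rk(G\cap S)$.
\end{definition}

The classes $\kappa_S$ are nef. So are the classes $\alpha_S$, which come from the submodular functions $G\mapsto-[G\supseteq S]$. Note that $\kappa_E=\kappa$ and $\alpha_E=\alpha$. By (C3), the class $\kappa_S$ is the image under $\rho_S$ of the log canonical class of $\sM|_S$.

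Our inductions rest on the following rule for restricting to a divisor. Given $f$ and $F$, let $f|_F$ be the restriction of $f$ to subsets of $F$, and let $(f/F)(G)=f(G\cup F)-f(F)$ for $G\subseteq E\setminus F$.

\begin{lemma}\label{lem:restrict}
For $F\in\cL^*$ and functions $f_1,\dots,f_{d-1}$ as above,
\[
\deg_\sM\Big(D_F\prod_iD(f_i)\Big)=\big(\deg_{\sM|_F}\otimes\deg_{\sM/F}\big)\prod_i\big(D(f_i|_F)\otimes1+1\otimes D(f_i/F)\big).
\]
\end{lemma}

\begin{proof}
Only flats comparable to $F$ survive multiplication by $D_F$. The self-intersection formula in (C2) therefore gives
\[
D_FD(f)=D_F\Big(\sum_{G\subsetneq F}f(G)D_G-f(F)\psi_F^-\Big)+D_F\Big(\sum_{G\supsetneq F}f(G)D_G-f(F)\psi_F^+-f(E)\alpha\Big).
\]
The first summand is $\varphi_F(D(f|_F)\otimes1)$. Since $\beta=\sum_GD_G-\alpha$ in $A^1(\sM/F)$, the second is $\varphi_F(1\otimes D(f/F))$. Make this substitution for each of the factors $D(f_i)$ in turn, and take degrees.
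\end{proof}

Two special cases will recur. First, $\kappa$ restricts to $\kappa\otimes1+1\otimes\kappa$, and $\alpha$ restricts to $1\otimes\alpha$. Second, if $\{e\}\in\cL^*$, then $A^1(\sM|_{\{e\}})=0$. Writing $D_e=D_{\{e\}}$, we obtain
\begin{equation}\label{eq:point}
\deg_\sM\Big(D_e\prod_iD(f_i)\Big)=\deg_{\sM/e}\Big(\prod_iD(f_i/e)\Big).
\end{equation}

\begin{lemma}\label{lem:positive}
A product of $d$ classes has nonnegative degree if all of them are nef, or if one is effective and the others are nef. If $A_i\succeq A_i'$ are nef classes for $i=1,\dots,d$, then $\deg_\sM(A_1\cdots A_d)\ge\deg_\sM(A_1'\cdots A_d')$.
\end{lemma}

\begin{proof}
Let $f$ be submodular. The greedy algorithm \cite{Edm} produces a modular function $x$ with $x\le f$ and $x(E)=f(E)$. Hence $D(f)=D(f-x)$ is effective. For the first assertion, it is thus enough to treat the product of some $D_F$ with $d-1$ nef classes. Since $f|_F$ and $f/F$ are submodular whenever $f$ is, this case follows from Lemma~\ref{lem:restrict} by induction on $d$, the case $d=0$ being trivial. For the second assertion, replace the $A_i$ by the $A_i'$ one at a time.
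\end{proof}

Connectivity enters through the next lemma, which turns nonnegativity into positivity.

\begin{lemma}\label{lem:big}
The following hold for all sufficiently small $\epsilon>0$.
\begin{enumerate}
\item If $\sN$ is any connected matroid on $E$, then $D(\rk_\sN)\succeq\epsilon\alpha$ in $A^1(\sM)$.
\item If $\sM|_S$ is connected, then $\kappa_S\succeq\epsilon\alpha_S$.
\end{enumerate}
Consequently, if $\sN_1,\dots,\sN_k$ are connected matroids on $E$ and $k\le d$, then
\[
\deg_\sM\big(D(\rk_{\sN_1})\cdots D(\rk_{\sN_k})\alpha^{d-k}\big)\ge1.
\]
\end{lemma}

\begin{proof}
Let $x(G)$ be the average of $|B\cap G|$ over the bases $B$ of $\sN$. The function $x$ is modular, $x\le\rk_\sN$, and $x(E)=\rk_\sN(E)$. If $x(G)=\rk_\sN(G)$, then every basis meets $G$ in $\rk_\sN(G)$ elements, so $G$ is a separator of $\sN$. Therefore every $D_F$ has a positive coefficient in $D(\rk_\sN-x)$, which proves (1). Statement (2) follows by applying (1) in $A^1(\sM|_S)$ and then applying $\rho_S$, which preserves effectivity. Finally, the displayed degree is an integer, and it is at least $\epsilon^k$ by Lemma~\ref{lem:positive}.
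\end{proof}

\subsection{A combinatorial interpretation}

Fix a total order on $E$. For flats $G\subsetneq H$, let
\[
B(G,H)=\big\{e\in H\setminus G\;\big|\;e\notin\cl(G\cup\{e'\in H\mid e'<e\})\big\}.
\]
This is the lexicographically first basis of $(\sM|_H)/G$, so it has $\rk(H)-\rk(G)$ elements. If $G\subsetneq F\subsetneq H$, then $B(G,H)\cap F\subseteq B(G,F)$ directly from the definition.

\begin{definition}\label{def:insertion}
Let $\F$ be a flag of flats that contains $\emptyset$ and $E$. A \emph{step} adds to $\F$ a flat $F$ lying strictly between two consecutive members $G\subsetneq H$ of $\F$, in one of two ways.
\begin{enumerate}
\item An \emph{exchange} consists of $F$ together with an element of $B(G,F)\setminus B(G,H)$.
\item A \emph{cap} consists of $F$ alone. It is allowed when $H=E$ and $\min(E\setminus G)\in F$.
\end{enumerate}
An \emph{insertion sequence} is a sequence of $d$ steps starting from the flag $\emptyset\subsetneq E$.
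\end{definition}

\begin{theorem}\label{thm:count}
For every $k$-element subset $J\subseteq\{1,\dots,d\}$, the number of insertion sequences whose exchanges occur exactly at the positions in $J$ is $v_k(\sM)$. In particular,
\[
\Vol(\sM)=\sum_\sigma r^{\#\{\text{caps of }\sigma\}},
\]
where $\sigma$ runs over all insertion sequences of $\sM$.
\end{theorem}

\begin{proof}
Let $\F$ be a flag containing $\emptyset$ and $E$, and let $D_\F$ be the product of the $D_G$ over its nonempty proper members. The union $B$ of the sets $B(G,H)$, taken over consecutive members $G\subsetneq H$ of $\F$, is a basis of $\sM$. Subtracting the modular function $S\mapsto|S\cap B|$ from the rank function gives
\begin{equation}\label{eq:basis}
\kappa=\sum_{F\in\cL^*}\big(\rk(F)-|F\cap B|\big)D_F.
\end{equation}
The coefficient of $D_F$ vanishes if $F\in\F$. If $F$ lies strictly between consecutive members $G$ and $H$ of $\F$, then its coefficient is
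\[
\rk(F)-\rk(G)-|F\cap B(G,H)|=|B(G,F)\setminus B(G,H)|.
\]
Every other flat is incomparable with some member of $\F$. Hence $\kappa D_\F$ is the sum of $D_{\F\cup\{F\}}$ over all exchanges that can be applied to $\F$.

Next, let $G$ be the largest member of $\F$ other than $E$, and write $\alpha=\sum_{F\ni e}D_F$ with $e=\min(E\setminus G)$. A flat containing $e$ is comparable with $G$ only if it strictly contains $G$. Hence $\alpha D_\F$ is the sum of $D_{\F\cup\{F\}}$ over all caps that can be applied to $\F$.

Now multiply out $\kappa^k\alpha^{d-k}$ with the factors $\kappa$ placed at the positions in $J$. We obtain one complete flag for each insertion sequence of the required type, and each has degree $1$ by (C1). The formula for $\Vol(\sM)$ follows from \eqref{eq:expand}.
\end{proof}

\begin{example}
Let $\sM$ be the cycle matroid of $K_4$, ordered so that the three edges at one vertex come first. The other three edges form a triangle $T$. We count the sequences of two exchanges. If the first flat is a point, then it is one of the three points of $T$, and there is one way to continue. If the first flat is a line, then we can continue only if that line is $T$; there are two choices for the accompanying element, and one way to continue. Thus $v_2(\sM)=3+2=5$, which is the degree of the del Pezzo surface $\M_{0,5}$.
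\end{example}

\subsection{Simple matroids}

We always have $v_0(\sM)=1$. The next two numbers are also explicit.

\begin{lemma}\label{lem:low}
Let $\sM$ be simple. If $d\ge1$, then $v_1(\sM)=c$. If $d\ge2$, then
\[
v_2(\sM)=c^2-\sum_{\text{lines }L}(|L|-2)^2.
\]
\end{lemma}

\begin{proof}
Let $\nu(F)=|F|-\rk(F)$. Cardinality is modular, so
\begin{equation}\label{eq:nullity}
\kappa=c\,\alpha-\sum_{F\in\cL^*}\nu(F)D_F,
\end{equation}
and $\nu$ vanishes on flats of rank one. By Lemma~\ref{lem:restrict}, the degree of $D_F\alpha^{d-1}$ is zero when $\rk(F)\ge2$, and this gives $v_1(\sM)=c$. By the same lemma, the degree of $D_F\kappa\alpha^{d-2}$ is zero when $\rk(F)\ge3$, and it is $v_1(\sM|_F)=\nu(F)$ when $\rk(F)=2$. Multiplying \eqref{eq:nullity} by $\kappa\alpha^{d-2}$ gives the second formula.
\end{proof}

We can now prove Eur's conjecture.

\begin{theorem}\label{thm:simple}
If $\sM$ is simple and $r\ge2$, then
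\[
\Vol(\sM)\ge r^{r-2}\big((n-r+1)(r-1)+1\big),
\]
with equality if and only if $\sM\cong\sU_{r-2,r-2}\oplus\sU_{2,n-r+2}$.
\end{theorem}

\begin{proof}
The terms $k=0$ and $k=1$ of \eqref{eq:expand} add up to $r^d+d\,r^{d-1}c$, which is the stated bound. The remaining terms are nonnegative by Theorem~\ref{thm:count}. So the inequality holds, and it is an equality exactly when $v_k(\sM)=0$ for all $k\ge2$. For $r=2$ there is nothing more to prove, so let $r\ge3$.

Suppose that $\sM$ consists of a line $L$ and $r-2$ coloops. The function $G\mapsto\rk(G)-\rk(G\cap L)$ is modular, so $\kappa=\kappa_L$. This class is pulled back from $A^1(\sM|_L)$, so its square is zero by (C1), and equality holds.

Conversely, suppose that $v_2(\sM)=0$. We may assume that $c\ge1$. Fix a basis $B$, and for each line $L$ put $b_L=|L\cap B|$ and $m_L=|L\setminus B|$. Two distinct elements lie on a unique line, so $c(c-1)=\sum_Lm_L(m_L-1)$. Substituting this into Lemma~\ref{lem:low}, we find that
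\[
v_2(\sM)=\Big(c-\sum_{b_L=2}m_L\Big)+\sum_{b_L=1}(m_L-1)+\sum_{b_L=0}(3m_L-4).
\]
An element outside $B$ has a unique fundamental circuit, so it lies on at most one line with $b_L=2$. The expression in the first parentheses is therefore nonnegative. Since $b_L+m_L\ge2$, the summands with $b_L=1$ are nonnegative and those with $b_L=0$ are positive. The vanishing of $v_2(\sM)$ thus implies that each element outside $B$ lies on a line with $b_L=2$, and that every line with $m_L\ge2$ has $b_L=2$. It follows that a single line $L$ with $b_L=2$ contains all of $E\setminus B$. The $r-2$ elements of $B\setminus L$ are then coloops.
\end{proof}

\subsection{Connected matroids}

Let $\sM$ be connected and simple. We call $\sM$ \emph{decomposable} if $\sM/p$ is disconnected for some $p\in E$. In that case, partition $E\setminus p$ into two nonempty separators $X_1$ and $X_2$ of $\sM/p$, and set
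\[
E_i=X_i\cup\{p\}\qquad\text{and}\qquad\sM_i=\sM|_{E_i}.
\]
Then $\rk(E_1)+\rk(E_2)=r+1$, and $\sM$ is the \emph{parallel connection} of $\sM_1$ and $\sM_2$ along $p$ \cite[Section~7.1]{Oxl}. Each $\sM_i$ is simple of rank at least two. Each is also connected. Indeed, if $Y$ were a nonempty separator of $\sM_1$ with $p\notin Y$, then submodularity would give
\[
\rk(Y)+\rk(E\setminus Y)\le\rk(Y)+\rk(E_1\setminus Y)+\rk(E_2)-1=r,
\]
contrary to the connectivity of $\sM$. Let $d_i+1$ be the rank of $\sM_i$ and let $c_i$ be its corank. Then $d_i,c_i\ge1$, $d=d_1+d_2$, and $c=c_1+c_2$.

\begin{lemma}\label{lem:parallel}
With this notation, $\kappa=\kappa_{E_1}+\kappa_{E_2}$, and
\[
v_k(\sM)\ge\sum_{\substack{j+l=k\\ 0\le j\le d_1,\ 0\le l\le d_2}}\binom kj v_j(\sM_1)v_l(\sM_2),
\]
with equality for $k=d$.
\end{lemma}

\begin{proof}
Let $G$ be a flat. If $p\notin G$, then the ranks of $G$ and of its subsets are the same in $\sM$ and in $\sM/p$. If $p\in G$, then the ranks of $G$, $G\cap E_1$, and $G\cap E_2$ each drop by one when $p$ is contracted. Since $X_1$ and $X_2$ are separators of $\sM/p$, in both cases
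\begin{equation}\label{eq:parallelrank}
\rk(G)=\rk(G\cap E_1)+\rk(G\cap E_2)-[p\in G].
\end{equation}
The last term is modular, so $\kappa=\kappa_{E_1}+\kappa_{E_2}$.

By (C1) and (C3), we have $\kappa_{E_i}^j=0$ for $j>d_i$, and $\kappa_{E_i}^j\alpha_{E_i}^{d_i-j}=v_j(\sM_i)\alpha_{E_i}^{d_i}$ for $j\le d_i$. Since $\alpha\succeq\alpha_{E_i}$, Lemma~\ref{lem:positive} and (C4) give
\begin{align*}
\deg_\sM\big(\kappa_{E_1}^j\kappa_{E_2}^l\alpha^{d-j-l}\big)&\ge\deg_\sM\big(\kappa_{E_1}^j\alpha_{E_1}^{d_1-j}\kappa_{E_2}^l\alpha_{E_2}^{d_2-l}\big)\\
&=v_j(\sM_1)v_l(\sM_2)\deg_\sM\big(\alpha_{E_1}^{d_1}\alpha_{E_2}^{d_2}\big)=v_j(\sM_1)v_l(\sM_2)
\end{align*}
whenever $j\le d_1$ and $l\le d_2$. The inequality is an equality when $j+l=d$. Now expand $(\kappa_{E_1}+\kappa_{E_2})^k$.
\end{proof}

Before proving the lower bound, we compute the extremal examples.

\begin{example}\label{ex:extremal}
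By \eqref{eq:nullity}, a simple uniform matroid of corank $c$ has $\kappa=c\,\alpha$. For $\sL_{r,n}$, with $E_1$ the line and $E_2$ the circuit, it follows that $\kappa=(c-1)\alpha_{E_1}+\alpha_{E_2}$. We have $\alpha_{E_1}^2=0$ and $\rk(E_2)=d$, so (C4) yields
\[
v_k(\sL_{r,n})=k(c-1)+[k<d].
\]
The matroid $\sL_{3,5}$ is the parallel connection of two triangles. A third triangle can be attached either along their common element or along another element. We call the two resulting matroids \emph{exceptional}. Each has $d=c=3$ and exactly three lines with more than two elements, all of size three. Lemmas~\ref{lem:low} and~\ref{lem:parallel} give $v_2=6$ and $v_3=6$.
\end{example}

For matroids that are not decomposable, we need to know how the $v_k$ grow when an element is added.

\begin{lemma}\label{lem:delete}
Let $\sM$ be connected, simple, and not decomposable, with $d\ge2$. Suppose that $\sN=\sM\setminus e$ is connected. Then $v_k(\sM)\ge v_k(\sN)+k$ for $1\le k\le d$. If $\sN$ is decomposable, then $v_d(\sM)\ge v_d(\sN)+d+1$.
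\end{lemma}

\begin{proof}
Put $\kappa'=\kappa_{E\setminus e}$. As $e$ is not a coloop, $\sN$ has rank $r$ and $\alpha_{E\setminus e}=\alpha$. Thus $\rho_{E\setminus e}$ preserves degrees, and $v_k(\sN)=\deg_\sM((\kappa')^k\alpha^{d-k})$. The function $G\mapsto\rk(G)-\rk(G\setminus e)$ is nonnegative, vanishes at $E$, and equals $1$ at $\{e\}$. Hence $\kappa-\kappa'\succeq D_e$. Factoring $\kappa^k-(\kappa')^k$ and applying Lemma~\ref{lem:positive} and \eqref{eq:point}, we obtain
\begin{equation}\label{eq:increment}
v_k(\sM)-v_k(\sN)\ge\sum_{j=0}^{k-1}\deg_{\sM/e}\big(D(\rk_{\sM/e})^jD(\rk_\sN)^{k-1-j}\alpha^{d-k}\big).
\end{equation}
Both $\sM/e$ and $\sN$ are connected matroids on $E\setminus e$, so each summand is at least $1$ by Lemma~\ref{lem:big}. This proves the first assertion.

Now suppose that $\sN$ is a parallel connection along $p$, with parts $E_1$ and $E_2$ of ranks $d_1+1$ and $d_2+1$. If $e$ belonged to $\cl_\sM(E_1)$, then we would have $\rk(E_1\cup\{e\})+\rk(E_2)=r+1$, and $\sM/p$ would be disconnected. The same applies to $E_2$. So $e$ lies in neither closure, and $(\sM/e)|_{E_i}=\sN|_{E_i}$ for $i=1,2$.

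Every flat of $\sM/e$ is a flat of $\sN$. Applying \eqref{eq:parallelrank} to $\sN$ therefore shows that $D(\rk_\sN)=\kappa_{E_1}+\kappa_{E_2}$ in $A^1(\sM/e)$. For $k=d$, the summand $j=0$ of \eqref{eq:increment} is thus at least
\[
\deg_{\sM/e}\big(\kappa_{E_1}^{d_1}\kappa_{E_2}^{d_2-1}\big)+\deg_{\sM/e}\big(\kappa_{E_1}^{d_1-1}\kappa_{E_2}^{d_2}\big).
\]
If each $\kappa_{E_i}$ is replaced by $\alpha_{E_i}$, then both degrees become $1$ by (C4). By Lemmas~\ref{lem:positive} and~\ref{lem:big}(2), the original degrees are positive integers. So this summand is at least $2$.
\end{proof}

\begin{theorem}\label{thm:noether}
Let $\sM$ be connected and simple, with $d\ge1$. Then
\[
v_k(\sM)\ge k(c-1)+[k<d]\qquad\text{for }0\le k\le d.
\]
Moreover, $v_d(\sM)=d(c-1)$ if and only if $\sM$ is exceptional, or $d,c\ge2$ and $\sM\cong\sL_{r,n}$.
\end{theorem}

\begin{proof}
The listed matroids satisfy $v_d=d(c-1)$ by Example~\ref{ex:extremal}. We prove the rest by induction on $n$. We know that $v_0=1$ and $v_1=c$, and every $v_k$ is at least $1$ by Lemma~\ref{lem:big}. This proves the theorem when $d=1$ or $c=1$, and it proves the inequality for $k\le1$. So assume that $d,c\ge2$ and $2\le k\le d$.

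We will use that any matroid satisfying the theorem also satisfies
\begin{equation}\label{eq:weak}
v_j\ge c\qquad\text{for }1\le j\le d.
\end{equation}
Indeed, this is clear if $j=1$ or $c=1$, and otherwise $j(c-1)\ge c$.

\smallskip
\emph{Case 1: $\sM$ is decomposable.} The sum in Lemma~\ref{lem:parallel} has a term with $j,l\ge1$. By \eqref{eq:weak} for $\sM_1$ and $\sM_2$, this term is at least
\[
k\,c_1c_2=k(c-1)+k(c_1-1)(c_2-1)\ge k(c-1).
\]
If $k<d$, then the index $j$ ranges from $\max(0,k-d_2)$ to the strictly larger number $\min(k,d_1)$. So the sum has a second term, which is at least $1$. This proves the inequalities.

Suppose that $v_d(\sM)=d(c-1)$. Then $\binom d{d_1}=d$, one of the $c_i$ equals $1$, and $v_{d_i}(\sM_i)=c_i$ for $i=1,2$. By the first condition we may assume that $d_1=1$, so that $\sM_1$ is a line. If $c_2=1$, then $\sM_2$ is a circuit and $\sM\cong\sL_{r,n}$. If $d_2=1$, then both parts are lines and one is a triangle, so again $\sM\cong\sL_{r,n}$. Otherwise $c_1=1$, and $c_2=v_{d_2}(\sM_2)\ge d_2(c_2-1)$ forces $d_2=c_2=2$ with equality. The induction hypothesis then gives $\sM_2\cong\sL_{3,5}$, and $\sM$ is exceptional.

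\smallskip
\emph{Case 2: $\sM$ is not decomposable, and $\sN=\sM\setminus e$ is connected for some $e$.} The matroid $\sN$ is simple, of rank $r$ and corank $c-1$. By Lemma~\ref{lem:delete} and induction,
\[
v_k(\sM)\ge k(c-2)+[k<d]+k=k(c-1)+[k<d].
\]
For $k=d$ the inequality is strict. This is clear if $v_d(\sN)>d(c-2)$. If instead $v_d(\sN)=d(c-2)$, then $\sN$ is decomposable by the induction hypothesis, and the second assertion of Lemma~\ref{lem:delete} applies.

\smallskip
\emph{Case 3: $\sM$ is not decomposable, and $\sM\setminus e$ is disconnected for every $e$.} We first show that $\sM$ has no circuit $\{e,g,h\}$ of size three. Given such a circuit, partition $E\setminus e$ into two nonempty separators $Y_1$ and $Y_2$ of $\sM\setminus e$. The elements $g$ and $h$ lie in different parts, since otherwise the part containing neither would be a separator of $\sM$. As $n\ge5$, we may assume that $g\in Y_1$, $h\in Y_2$, and $|Y_1|\ge2$. In $\sM/g$, the complementary nonempty sets $Y_1\setminus g$ and $Y_2\cup\{e\}$ have ranks $\rk(Y_1)-1$ and $\rk(Y_2)$, which add up to $r-1$. So $\sM/g$ is disconnected, a contradiction.

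It follows that every contraction $\sM/e$ is connected and simple, of rank $r-1$ and corank $c$. Let $B$ be a basis of $\sM$. Formula \eqref{eq:basis}, which holds for any basis, shows that $\kappa\succeq\sum_{e\notin B}D_e$. By Lemma~\ref{lem:positive} and \eqref{eq:point},
\[
v_k(\sM)\ge\sum_{e\notin B}v_{k-1}(\sM/e).
\]
There are $c$ summands. By induction, each is at least $(k-1)(c-1)$, and by \eqref{eq:weak}, each is at least $2$. Use the first bound for one summand and the second for the others to get
\[
v_k(\sM)\ge(k-1)(c-1)+2(c-1)\ge k(c-1)+1.
\]
This holds for $k=d$ as well, so equality does not occur in this case.
\end{proof}

Summing these bounds identifies the connected matroid of minimal volume.

\begin{corollary}\label{cor:connected}
If $\sM$ is connected and simple, with $r\ge3$ and $n\ge r+2$, then
\[
\Vol(\sM)\ge(r+1)^{r-1}+(r-1)(n-r-1)(r+1)^{r-2}-1,
\]
with equality if and only if $\sM\cong\sL_{r,n}$.
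\end{corollary}

\begin{proof}
By \eqref{eq:expand} and Theorem~\ref{thm:noether},
\[
\Vol(\sM)\ge\sum_{k=0}^d\binom dk r^{d-k}\big(k(c-1)+1\big)-1=(r+1)^d+d(c-1)(r+1)^{d-1}-1.
\]
Equality holds for $\sL_{r,n}$ by Example~\ref{ex:extremal}. Conversely, equality requires every $v_k$ to attain its bound. Taking $k=d$ shows that $\sM$ is $\sL_{r,n}$ or is exceptional. The exceptional matroids have $v_2=6$, whereas the bound for $k=2$ is $5$.
\end{proof}

\end{document}
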